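# Covariant derivatives for arbitrary multiplicative Ehresmann connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grad showed that a multiplicative Ehresmann connection for a bundle of ideals induces a horizontal exterior covariant derivative which is a cochain map of the Bott–Shulman–Stasheff complex, and likewise of the Weil complex. We prove this for connections on every multiplicative distribution of a Lie groupoid or algebroid. The distribution need not be involutive or tangent to the isotropy, and the coefficients become a two-term representation up to homotopy. We also show that the derivative commutes with the van Est map on all cochains. For bundles of ideals this was known on multiplicative forms, and was stated to fail in general. Finally, for proper groupoids we determine exactly which distributions admit a connection and, given a bundle of ideals, which representations admit such a derivative.

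## 1. Introduction

Real-valued forms on the nerve of a Lie groupoid $G\rightrightarrows M$ carry two commuting differentials, the simplicial differential $\delta$ and the de Rham differential $d$. The same is true of the Weil complex of a Lie algebroid $A\Rightarrow M$ [AC, LBM]. With coefficients in a representation [CD] or a VB-groupoid [DE], only $\delta$ survives. The problem posed by Grad in [G1] is to find a replacement for $d$ which still commutes with $\delta$.

His solution uses the multiplicative Ehresmann connections (MECs) of [LSX, FM]. Let $\mathfrak k\subset\ker\rho$ be a bundle of ideals and $K\subset TG$ its left-invariant extension. A MEC is a VB-subgroupoid $E$ with $TG=E\oplus K$. It determines projections $h,v$ onto $E,K$ and a linear connection $\nabla$ on $\mathfrak k$. The main theorems of [G1], Theorems 3.18 and 4.13, say that $D=h^*d^\nabla$ commutes with $\delta$ on $\mathfrak k$-valued forms, globally and infinitesimally. They underlie the Yang–Mills theory of [G2].

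Lau and Mărcuț [LM] have since extended MECs to surjective submersions of Lie groupoids with an arbitrary base map. The vertical bundle is then a VB-groupoid $K\rightrightarrows K_M$ with core $\mathfrak k$, that is, a representation up to homotopy on $\rho\colon\mathfrak k\to K_M$ [GM]. For a family of groupoids it is the fibrewise adjoint representation. Bundles of ideals are exactly the case $K_M=0$. Outside this case the coefficients are not given by a representation on a bundle over $M$, and the construction of [G1] does not apply. Our main theorem removes all restrictions on $K$.

**Theorem 3.6.** *Let $K$ be any multiplicative distribution on a Lie groupoid or Lie algebroid, and let $E$ be a MEC for $K$. The partial connection*
$$\nabla_XY=v[X,Y],\qquad X\in\Gamma(E),\ Y\in\Gamma(K),$$
*is multiplicative. It induces an operator $D=h^*d^\nabla$ on the $K$-valued Bott–Shulman–Stasheff, respectively Weil, complex, and $D\delta=\delta D$. The part $\widehat D$ of $d^\nabla$ which preserves the vertical degree also commutes with $\delta$.*

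For $K_M=0$, the operator $D$ is that of [G1] (Proposition 3.9). The assertion about $\widehat D$ is a strengthening even then: $D$ annihilates all forms of vertical degree at least two, while $\widehat D$ is a covariant derivative along $E$ in every vertical degree.

**Theorem 3.8.** *The van Est map commutes with $h^*$, $D$ and $\widehat D$ on all cochains, in every bidegree.*

For bundles of ideals, [G1, Theorem 4.14] proves this for $D$ on multiplicative forms, and it is stated there that it fails for general cochains. We check directly in Remark 3.10 that the error term behind that statement is zero.

We then settle two existence questions for a proper groupoid $G$.

1. A multiplicative distribution admits a MEC if and only if there are vector bundle splittings $A=\mathfrak k\oplus H$ and $TM=K_M\oplus E_M$ with $\rho(H)\subset E_M$ (Theorem 4.2). This contains the existence theorems for bundles of ideals [FM, Theorem 4.2] and for proper uniform fibrations and proper families [LM, Theorem 1.1].
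2. Let $\mathfrak k$ be a bundle of ideals and $V$ an arbitrary representation. Some MEC and some connection on $V$ make $h^*d^\nabla$ a cochain map if and only if $\mathfrak k_x$ and $\ker\rho_x$ have the same image in $\operatorname{End}V_x$ for all $x$ (Theorem 4.5).

The method is to regard $K$-valued forms as real-valued forms on the dual $K^*$. There $D$ becomes the ordinary de Rham differential followed by a projection, and the projection is multiplicative because it is determined by a multiplicative 2-form.

Several ingredients are borrowed. Treating forms as cochains on a Whitney sum comes from [BC, CD, DE], and treating Weil cochains as forms on $A\times_M\dots\times_MA$ comes from [LBM]. For bundles of ideals the 2-form appears in [FM]. Recovering a connection from such a form is the classical coupling construction [GLS]. Multiplicativity of the curvature on groupoids is known from [BD], and a real-valued analogue of $\widehat D$ is used in [KT] for proper regular groupoids.

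**Outline of the paper.** In §2 we set up both complexes in a common language. In §3 we prove the main theorems and compare them with [G1]. Curvature and existence are treated in §4.

## Preliminaries

Throughout, $\mathcal G$ denotes either a Lie groupoid $G\rightrightarrows M$ or a Lie algebroid $A\Rightarrow M$, not necessarily integrable. A *morphism* is a morphism of Lie groupoids or algebroids, and a *VB-object* is a VB-groupoid or VB-algebroid. The algebroid of $G$ is $A=\ker dt|_M$, with anchor $\rho=ds|_A$. We use the following standard facts [Ma, BCH, BC, BCO].

- **(V1)** $T\mathcal G$ is a VB-object, and differentials of morphisms are morphisms. VB-objects are closed under Whitney sums, pullbacks, duals, quotients and kernels of fibrewise surjections. VB-morphisms over the identity are closed under linear combinations, transposes and inverses. The pairing $\mathcal V\oplus\mathcal V^*\to\mathbb R$ is a morphism.
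- **(V2)** If a 2-form is a morphism $T\mathcal G\oplus T\mathcal G\to\mathbb R$, then the induced map $T\mathcal G\to T^*\mathcal G$ is a morphism.
- **(V3)** The Lie functor commutes with these constructions, under the canonical identifications.

For a section $\mu$ of a vector bundle, $\mu^\uparrow$ denotes the vertical vector field whose flow is translation by $\mu$.

## 2. Bott–Shulman–Stasheff and Weil complex with values in a VB-object

### 2.1. The complexes

Let $G^{(p)}$ be the nerve of $G$, and let $A^{(p)}=A\times_M\dots\times_MA$. The latter is the nerve of the groupoid $A^+$ given by fibrewise addition. In both cases a morphism $\phi$ induces maps $\phi^{(p)}$, we have $(T\mathcal G)^{(p)}=T(\mathcal G^{(p)})$, and a VB-object $P$ gives vector bundles $P^{(p)}\to\mathcal G^{(p)}$.

Put $C^p(G)=C^\infty(G^{(p)})$ and $C^p(A)=\Gamma(\Lambda^pA^*)\subset C^\infty(A^{(p)})$, with the usual differentials $\delta$. Morphisms induce cochain maps, and 1-cocycles are morphisms to $\mathbb R$. A function on $A^{(p)}$ lies in $C^p(A)$ exactly when it is skew in the $p$ factors and homogeneous of degree one in each.

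**Definition 2.1.** Let $\mathcal V$ be a VB-object over $\mathcal G$, with dual $\pi\colon P=\mathcal V^*\to\mathcal G$, and set
$$\mathbb G_q=(\oplus^qT\mathcal G)\oplus P .$$
We let $C^{p,q}(\mathcal G;\mathcal V)\subset C^p(\mathbb G_q)$ consist of the cochains which are skew in the first $q$ summands and homogeneous of degree one in each of the $q+1$ summands. Omitting $P$ defines the real-valued space $C^{p,q}(\mathcal G)$.

Permutations and rescalings of the summands are morphisms, so $C^{\bullet,q}(\mathcal G;\mathcal V)$ is a subcomplex. Its elements are $q$-forms on $\mathcal G^{(p)}$ with values in $(P^{(p)})^*$. For a groupoid all such forms occur, and we call it the *Bott–Shulman–Stasheff complex*. For an algebroid we call it the *Weil complex*. The 1-cocycles are the multiplicative, respectively IM, forms with values in $\mathcal V$.

**Example 2.2.** For a representation $V$, take $P=\mathcal G\ltimes V^*$. On a groupoid we obtain the complex $\Omega^q(G^{(p)};(s\circ\mathrm{pr}_p)^*V)$ of [G1]. On an algebroid we obtain the exterior cochains of [CD]; see [G1, §4.5]. These are isomorphic to the Weil complex $W^{p,q}(A;V)$ of sequences $(c_0,\dots,c_p)$ by the evaluation map, which in our notation reads
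$$c_k(\alpha_1,\dots,\alpha_{p-k}\,|\,\beta_1,\dots,\beta_k)=(0,\dots,0,\alpha_1,\dots,\alpha_{p-k})^*\,\iota_k\cdots\iota_1c. \tag{2.1}$$
Here $\iota_i$ is contraction with $\beta_i^\uparrow$ placed in the $i$-th factor of $A^{(p)}$.

### 2.2. Van Est map and real coefficients

Given $a_1,\dots,a_p\in A_x$, choose curves $\gamma_i=\gamma_i(\tau_i)$ in $t^{-1}(x)$ starting at $1_x$ with velocities $a_i$. For $f\in C^p(G)$ set
$$\mathrm{VE}(f)(a_1,\dots,a_p)=\operatorname{Alt}\ \partial_{\tau_1}\cdots\partial_{\tau_p}\big|_0\,f(\gamma_1,\gamma_1^{-1}\gamma_2,\dots,\gamma_{p-1}^{-1}\gamma_p), \tag{2.2}$$
where Alt is the signed sum over permutations of the $a_i$. We are differentiating a function on $t^{-1}(x)^p$ once in each factor, so the result is multilinear in the $a_i$ and independent of the curves.

For $p\le1$ this is the usual van Est map. It is also the usual one on normalized cochains: these vanish to order $p$ along $M$, and both formulas return the antisymmetrized $p$-linear leading term. Thus (2.2) extends the van Est map to all cochains; compare [LBM]. It is immediate from (2.2) that
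$$\mathrm{VE}\circ\phi^*=\mathrm{Lie}(\phi)^*\circ\mathrm{VE} \tag{2.3}$$
for every groupoid morphism $\phi$. Hence the van Est map of $\mathbb G_q$ restricts to
$$\mathrm{VE}\colon C^{p,q}(G;\mathcal V)\to C^{p,q}(A;\mathrm{Lie}\,\mathcal V).$$
For representations, this is the construction of [CD] used in [G1].

The next lemma is known [AC, LBM]. We prove it to fix signs and to cover non-normalized forms.

**Lemma 2.3.** *The de Rham differential of $\mathcal G^{(p)}$ maps $C^{p,q}(\mathcal G)$ to $C^{p,q+1}(\mathcal G)$, and it commutes with $\delta$ and with $\mathrm{VE}$.*

*Proof.* For groupoids, $\delta$ is an alternating sum of pullbacks, so it commutes with $d$.

For algebroids, $d$ preserves skewness and homogeneity in the factors of $A^{(p)}$. Evaluating $\delta c$ on tangent prolongations of sections gives
$$(\alpha_0,\dots,\alpha_p)^*\delta c=\sum_i(-1)^i\mathcal L_{\rho\alpha_i}(\dots,\widehat{\alpha_i},\dots)^*c+\sum_{i<j}(-1)^{i+j}([\alpha_i,\alpha_j],\dots,\widehat{\alpha_i},\dots,\widehat{\alpha_j},\dots)^*c .$$
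So the $(q+1)$-form $(d\delta-\delta d)c$ pulls back to zero along every section of $A^{(p+1)}\to M$. Any $q+1$ vectors at a point with independent projections to $M$ are tangent to a section. If $\dim M>q$ such tuples are dense, and the form vanishes. Otherwise we first pull back to the product of $A$ with the rank-zero algebroid over $\mathbb R^{q+1}$. This pullback is injective and commutes with $d$ and $\delta$.

For the van Est map, choose a smooth map $e\colon A\to G$ near the zero section, locally over $M$, with $e(A_x)\subset t^{-1}(x)$, $e(0_x)=1_x$ and $\partial_\tau|_0e(\tau a)=a$. Write $e_\tau(a)=e(\tau a)$. Substituting $\gamma_i=e_{\tau_i}(a_i)$ into the argument of $f$ in (2.2) defines maps $\epsilon_{\tau_1,\dots,\tau_p}\colon A^{(p)}\to G^{(p)}$. The canonical identification $TA\cong\mathrm{Lie}(TG)$ sends $X$ to the initial velocity of $\tau\mapsto de_\tau(X)$. Therefore, for a form $\eta$,
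$$\mathrm{VE}(\eta)=\operatorname{Alt}\ \partial_{\tau_1}\cdots\partial_{\tau_p}\big|_0\,\epsilon_{\tau_1,\dots,\tau_p}^*\eta ,$$
and this commutes with $d$. ∎

## 3. Horizontal exterior covariant derivative

### 3.1. Multiplicative partial connections

**Definition 3.1.** A *multiplicative distribution* is a VB-subobject $K\subset T\mathcal G$ over $\mathcal G$. We denote its side by $K_M\subset TM$ and its core by $\mathfrak k\subset A$. A *MEC* for $K$ is a multiplicative distribution $E$ with $T\mathcal G=E\oplus K$.

Fix a MEC. The projections $h$ and $v$ are morphisms, and they split $T\mathcal G^{(p)}=E^{(p)}\oplus K^{(p)}$. Forms on $\mathcal G^{(p)}$ thus have a *vertical degree*, the number of their $K^{(p)}$-arguments. Let $\mathrm{pr}^b$ be the projection onto vertical degree $b$, so that $\mathrm{pr}^0=h^*$. Precomposing all arguments with the morphism $h+\tau v$ gives
$$(h+\tau v)^*=\sum_b\tau^b\,\mathrm{pr}^b\qquad(\tau\in\mathbb R). \tag{3.1}$$
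Comparing coefficients shows that every $\mathrm{pr}^b$ is a cochain map.

An *$E$-connection* on a VB-object $\mathcal V$ is a covariant derivative $\nabla_X$ on $\Gamma(\mathcal V)$ defined for $X\in E$. Its dual on $P=\mathcal V^*$ is encoded by the lift
$$\ell\colon T\mathcal G\oplus P\to TP,\qquad \ell(X,\zeta)=\zeta_*(hX)-(\nabla_{hX}\zeta)^\uparrow, \tag{3.2}$$
where $\zeta$ is extended arbitrarily to a local section. As for ordinary linear connections, such lifts are characterized by three properties:

- $\ell(X,\zeta)\in T_\zeta P$ depends linearly on $hX$;
- $\pi_*\ell(X,\zeta)=hX$;
- $\ell$ is equivariant under the rescalings of $P$.

We call $\nabla$ *multiplicative* if $\ell$ is a morphism. In that case $\ell^{(p)}$ inherits the three properties, componentwise for $p\ge1$ and by restriction to $P^{(0)}\subset P$ for $p=0$. It therefore defines an $E^{(p)}$-connection on $(P^{(p)})^*$. Let $d^\nabla$ be the exterior covariant derivative of any local extension of it to an ordinary connection.

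**Definition 3.2.** The *horizontal exterior covariant derivative* and its *graded version* are
$$D=h^*d^\nabla,\qquad \widehat D=\sum_b\mathrm{pr}^b\,d^\nabla\,\mathrm{pr}^b .$$

Two extensions differ by a 1-form of vertical degree one, so both operators are well defined. They agree on horizontal forms, and $\widehat D(f\eta)=h^*df\wedge\eta+f\widehat D\eta$ for all $\eta$.

**Theorem 3.3.** *For a multiplicative $E$-connection on any VB-object $\mathcal V$, the operators $D$ and $\widehat D$ are cochain maps $C^{\bullet,q}(\mathcal G;\mathcal V)\to C^{\bullet,q+1}(\mathcal G;\mathcal V)$.*

To prove this we pass to real-valued forms on $P$, using the morphisms
$$\Pi\colon\oplus^qTP\to\mathbb G_q,\quad \Pi(Z_1,\dots,Z_q)=(\pi_*Z_1,\dots,\pi_*Z_q,\zeta),$$
$$\tilde h\colon TP\to TP,\quad\tilde h(Z)=\ell(\pi_*Z,\zeta),$$
where $Z,Z_i\in T_\zeta P$. Every $\Pi^{(p)}$ is surjective, so $\Pi^*$ is injective. Moreover $\tilde h^2=\tilde h$ and $\pi_*\tilde h=h\pi_*$. Thus $\tilde h$ is the horizontal projection of a MEC on $P$. We write $\widetilde{\mathrm{pr}}{}^b$ for its projections (3.1).

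**Lemma 3.4.** *We have*
$$\Pi^*D=\tilde h^*\,d\,\Pi^*,\qquad \Pi^*\widehat D=\sum_b\widetilde{\mathrm{pr}}{}^b\,d\,\widetilde{\mathrm{pr}}{}^b\,\Pi^*. \tag{3.3}$$

*Proof.* We prove these local identities for all $(P^{(p)})^*$-valued forms. It suffices to take $\eta=\sigma\otimes\beta$, where $\sigma$ is a section and $\beta$ is a real form of vertical degree $b$. Let $f_\sigma$ be the linear function on $P^{(p)}$ defined by $\sigma$. Then $\Pi^*\eta=f_\sigma\,\pi^*\beta$, and
$$d\Pi^*\eta=df_\sigma\wedge\pi^*\beta+f_\sigma\,\pi^*d\beta .$$
Since $\pi_*\tilde h=h\pi_*$, the map $\pi^*$ preserves vertical degrees. By (3.2) at level $p$,
$$df_\sigma(\ell(X,\zeta))=(hX)\langle\sigma,\zeta\rangle-\langle\sigma,\nabla_{hX}\zeta\rangle=\langle\nabla_{hX}\sigma,\zeta\rangle ,$$
that is, $\tilde h^*df_\sigma=\Pi^*(h^*\nabla\sigma)$. Hence the components of $d\Pi^*\eta$ of vertical degrees $0$ and $b$ are, respectively,
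$$\Pi^*(h^*\nabla\sigma\wedge h^*\beta+\sigma\otimes h^*d\beta)\quad\text{and}\quad\Pi^*(h^*\nabla\sigma\wedge\beta+\sigma\otimes\mathrm{pr}^bd\beta).$$
These are $\Pi^*D\eta$ and $\Pi^*\widehat D\eta$. ∎

*Proof of Theorem 3.3.* By Lemma 2.3 and (3.1), applied to $P$, the right-hand sides of (3.3) are cochain maps into $C^{\bullet,q+1}(P)$.

In the algebroid case, $\Pi^{(p)}$ is surjective and commutes with permuting and rescaling the $p$ factors. So a form is a Weil cochain as soon as its pullback by $\Pi$ is one. Thus $D$ and $\widehat D$ take values in $C^{p,q+1}(\mathcal G;\mathcal V)$. Since $\Pi^*$ is an injective cochain map, they commute with $\delta$. ∎

**Remark 3.5.** The complex of Drummond and Egea [DE] is the subcomplex of those $\eta\in C^{p,q}(G;\mathcal V)$ for which $\eta$ and $\delta\eta$ involve only the first component of $P^{(p)}$ and $P^{(p+1)}$. Projection to the first component intertwines $\ell^{(p)}$ with $\ell$. Hence $D$ and $\widehat D$ preserve this subcomplex too.

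### 3.2. Induced connection on the vertical bundle

For $X\in\Gamma(E)$ and $Y\in\Gamma(K)$, set
$$\nabla_XY=v[X,Y], \tag{3.4}$$
using the bracket of vector fields on the manifold $\mathcal G$. Since $vX=0$ and $vY=Y$, this is an $E$-connection on $K$.

**Theorem 3.6.** *For any multiplicative distribution $K$ on $\mathcal G$ and any MEC $E$, the $E$-connection (3.4) is multiplicative. Consequently,*
$$D\delta=\delta D\quad\text{and}\quad\widehat D\delta=\delta\widehat D\qquad\text{on }C^{\bullet,\bullet}(\mathcal G;K).$$

On $P=K^*$, consider the forms and the VB-subobject
$$\lambda_\zeta(Z)=\langle\zeta,v\pi_*Z\rangle,\qquad\varpi=d\lambda,\qquad\tilde K=\ker(h\pi_*\colon TP\to\pi^*E).$$

**Lemma 3.7.** *The form $\varpi$ is nondegenerate on $\tilde K$, and the lift of (3.4) satisfies $\varpi(\ell(X,\zeta),\tilde K_\zeta)=0$.*

*Proof.* For a section $\mu$ of $P$ we have $\iota_{\mu^\uparrow}\lambda=0$ and $\mathcal L_{\mu^\uparrow}\lambda=\pi^*(\mu\circ v)$. Therefore
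$$\varpi(\mu^\uparrow,Z)=\langle\mu,v\pi_*Z\rangle. \tag{3.5}$$
For a local section $\zeta$ we have $\zeta^*\lambda=\zeta\circ v$. So for $X\in\Gamma(E)$ and $Y\in\Gamma(K)$,
$$\varpi(\zeta_*X,\zeta_*Y)=X\langle\zeta,Y\rangle-\langle\zeta,v[X,Y]\rangle=\langle\nabla_X\zeta,Y\rangle. \tag{3.6}$$
Along $\zeta$, the bundle $\tilde K$ is spanned by the vectors $\mu^\uparrow$ and $\zeta_*Y$.

Suppose $Z\in\tilde K$ is orthogonal to $\tilde K$. Pairing with all $\mu^\uparrow$ gives $\pi_*Z=0$, so $Z=\nu^\uparrow$ for some $\nu$. Pairing with all $\zeta_*Y$ then gives $\nu=0$. This proves nondegeneracy.

For $X\in E$, the vector $\zeta_*X-(\nabla_X\zeta)^\uparrow$ is orthogonal to $\mu^\uparrow$ by (3.5), because $vX=0$. It is orthogonal to $\zeta_*Y$ by (3.5) and (3.6). ∎

*Proof of Theorem 3.6.* As a function on $TP$, the form $\lambda$ is the composite of the morphism $Z\mapsto(v\pi_*Z,\zeta)$ with the pairing $K\oplus K^*\to\mathbb R$. It is therefore a cocycle in $C^{1,1}(P)$, and $\varpi$ is a cocycle by Lemma 2.3. By (V1) and (V2),
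$$\Psi\colon TP\to\pi^*E\oplus\tilde K^*,\qquad\Psi(Z)=\big(h\pi_*Z,\ \varpi(Z,\cdot)|_{\tilde K}\big)$$
is a VB-morphism over $\mathrm{id}_P$. By Lemma 3.7 it is injective, hence an isomorphism by rank. The same lemma gives
$$\ell(X,\zeta)=\Psi_\zeta^{-1}(hX,0). \tag{3.7}$$
So $\ell$ is a morphism, and Theorem 3.3 applies. ∎

### 3.3. Van Est map and $D$

Let $A$ be the algebroid of $G$. A MEC $E$ for $K$ differentiates to a MEC $\mathrm{Lie}(E)$ for $\mathrm{Lie}(K)$. A multiplicative $E$-connection on $\mathcal V$ differentiates to one on $\mathrm{Lie}(\mathcal V)$ with lift $\mathrm{Lie}(\ell)$, because the three properties of a lift are identities between morphisms.

**Theorem 3.8.** *For any multiplicative $E$-connection on a VB-groupoid $\mathcal V$, and all $p,q$,*
$$\mathrm{VE}\,h^*=h^*\,\mathrm{VE},\qquad\mathrm{VE}\,D=D\,\mathrm{VE},\qquad\mathrm{VE}\,\widehat D=\widehat D\,\mathrm{VE}\qquad\text{on }C^{p,q}(G;\mathcal V).$$
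*Moreover, the connection (3.4) on $K$ differentiates to the connection (3.4) on $\mathrm{Lie}(K)$. Hence these identities hold for the operators of Theorem 3.6.*

*Proof.* By (2.3), (V3) and (3.1), the van Est map intertwines the global and infinitesimal versions of $\mathrm{pr}^b$, $\widetilde{\mathrm{pr}}{}^b$ and $\Pi^*$. By Lemma 2.3 it commutes with $d$ on $C^{\bullet,\bullet}(P)$. Using (3.3),
$$\Pi^*\,\mathrm{VE}\,D=\mathrm{VE}\,\tilde h^*d\,\Pi^*=\tilde h^*d\,\Pi^*\,\mathrm{VE}=\Pi^*D\,\mathrm{VE},$$
and $\Pi^*$ is injective. The same computation applies to $\widehat D$.

For the last assertion, (V3) shows that the form $\lambda$ of $G$ differentiates to that of $A$. On 1-cocycles the van Est map is the Lie functor, so by Lemma 2.3 the same holds for $\varpi$. By (V3) it holds for $\Psi$, and by (3.7) for $\ell$. ∎

### 3.4. Bundles of ideals

**Proposition 3.9.** *If $K_M=0$, then under Example 2.2 the operator $D$ of Theorem 3.6 is the operator $D^\omega$, respectively $D^{(\mathcal C,v)}$, of [G1].*

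*Proof. Global case.* Here $P=G\ltimes\mathfrak k^*$, with source given by $\langle s(\zeta),\xi\rangle=\langle\zeta,\xi^L\rangle$. Since $E^{(0)}=TM$, the lift $\ell^{(0)}$ defines an ordinary connection $\nabla^0$ on $\mathfrak k$. The map $s\circ\mathrm{pr}_p\colon P^{(p)}\to\mathfrak k^*$ is a fibrewise isomorphism intertwining $\ell^{(p)}$ and $\ell^{(0)}$. We may therefore use $(s\circ\mathrm{pr}_p)^*\nabla^0$ in Definition 3.2. At $p=1$ we get
$$(\nabla^0_{s_*X}\xi)^L=v[X,\xi^L]\qquad(X\in\Gamma(E)).$$
This is the definition of the connection in [G1, Proposition 3.9].

*Infinitesimal case.* The same argument for $A^+$, where $\xi^L=\xi^\uparrow$, shows that $D=h^*d^\nabla$ for the pullback of $\nabla^0$ to $A^{(p)}$. We identify the three ingredients with those of [G1].

First, let $\nu$ be the vertical projection, viewed as a $\mathfrak k$-valued 1-form on $A$, so that $\mathcal C(\xi)=\xi^*\nu$. By additivity of $\nu$, the form $\mathcal L_{\xi^\uparrow}\nu$ is the pullback of $\mathcal C(\xi)$ to $A$. On $X\in\Gamma(E)$ it takes the value $\nu[X,\xi^\uparrow]$. Hence $\nabla^0=\mathcal C|_{\mathfrak k}$.

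Second, [G1, Theorem 4.27] says that (2.1) takes precomposition with $h$ to the horizontal projection of Weil cochains defined there.

Third, let $\mathcal L_i$ be the Lie derivative along the vector field used in $\iota_i$. These vector fields commute, so Cartan's formula gives
$$\iota_k\cdots\iota_1d^\nabla=(-1)^kd^\nabla\iota_k\cdots\iota_1+\sum_i(-1)^{i-1}\mathcal L_i\,\iota_k\cdots\widehat{\iota_i}\cdots\iota_1 .$$
By homogeneity, the effect of $\mathcal L_i$ in (2.1) is to replace the $i$-th zero section by $\beta_i$. Moving that factor to the $k$-th place costs $(-1)^{k-i}$. Thus
$$(-1)^k(d^\nabla c)_k(\underline\alpha\,|\,\underline\beta)=d^\nabla c_k(\underline\alpha\,|\,\underline\beta)-\sum_ic_{k-1}(\beta_i,\underline\alpha\,|\,\beta_1,\dots,\widehat{\beta_i},\dots,\beta_k),$$
which is [G1, Definition 2.9]. ∎

**Remark 3.10.** In particular $\mathrm{VE}\,D^\omega=D^{(\mathcal C,v)}\mathrm{VE}$ on all cochains, contrary to the discussion in [G1, §4.4]. That discussion rests on Lemma 4.15 there. For a form $\eta$ on $G$, it expresses the leading term of $[\mathrm{VE},h^*]\eta$ as
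$$\partial_\tau\big|_0\big((\mathrm{id}-h^*)\delta\eta\big)_{(g_\tau,g_\tau^{-1})}\big(X_i^\tau,\,d(\mathrm{inv})hX_i^\tau\big)_i ,$$
where $g_0=1_x$ and $X_i^0=u_*X_i$, with $u$ the unit map.

This expression is zero. On expanding, every summand has an argument $(vX_i^\tau,0)$, which vanishes at $\tau=0$. The derivative is therefore a sum of values of $\delta\eta$ on one vector $(\xi,0)$, with $\xi\in\mathfrak k_x$, and vectors $(u_*X_m,u_*X_m)$. These are the images of $\xi$ and $u_*X_m$ under $j(g)=(g,1_{s(g)})$. But $j^*\delta\eta=s^*u^*\eta$ and $s_*\xi=0$.

## 4. Applications

### 4.1. Curvature

The projection $v$ is a cocycle in $C^{1,1}(\mathcal G;K)$. By Theorem 3.6, so is the *curvature* $\Omega=Dv$ in $C^{1,2}(\mathcal G;K)$. Explicitly, $\Omega(X,Y)=-v[hX,hY]$.

**Proposition 4.1.** *The Bianchi identity $D\Omega=0$ holds. Moreover, $D^2=0$ on $C^{\bullet,\bullet}(\mathcal G;K)$ if and only if $E$ is involutive.*

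*Proof.* For horizontal $X,Y,Z$, the value $D\Omega(X,Y,Z)$ is the cyclic sum of $-v[X,v[Y,Z]]-v[X,h[Y,Z]]$. It vanishes by the Jacobi identity.

If $E$ is involutive, so is each $E^{(p)}$, and (3.4) is the flat Bott connection on $K\cong T\mathcal G/E$. The bundle $P^{(p)}$ is a parallel subbundle of $\bigoplus_i\mathrm{pr}_i^*P$, or of $P|_M$ when $p=0$, so it is flat along $E^{(p)}$. Hence $D^2=0$.

Conversely, for $Y\in\Gamma(K)$ and a function $f$ on $\mathcal G$, the Leibniz rule gives
$$D^2(fY)-fD^2Y=-(df\circ\Omega)\otimes Y .$$
If $D^2=0$ on a groupoid, this forces $\Omega=0$. On an algebroid we must choose $f$ and $Y$ so that the left side vanishes. If $\mathfrak k\neq0$, take $Y=\xi^\uparrow$, the pullback of a 0-cochain, and $f$ fibrewise linear, so that $fY$ is a Weil cochain. The differentials of such $f$ span $T^*A$ off the zero section. If $\mathfrak k=0$, then $K$ projects fibrewise isomorphically onto $K_M$, and we take $Y$ and $f$ pulled back from $M$. In either case $\Omega=0$. ∎

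### 4.2. Existence of multiplicative connections

From now on $G$ is proper, and in particular Hausdorff.

**Theorem 4.2.** *For a multiplicative distribution $K$ on a proper Lie groupoid, the following are equivalent.*

1. *$K$ admits a MEC.*
2. *$\mathrm{Lie}(K)$ admits a MEC.*
3. *There are vector bundle splittings $A=\mathfrak k\oplus H$ and $TM=K_M\oplus E_M$ with $\rho(H)\subset E_M$.*

The proof uses averaging, in the spirit of the vanishing theorem of [Cr]. Multiplying a Haar system by a cut-off function, as there, gives a smooth right-invariant family of probability densities $\mu_x$ on the fibres $s^{-1}(x)$, with $s$ proper on its support. For a VB-groupoid $\mathcal W$ over $G$, let $\mathcal W|_M$ be its part over the unit arrows.

**Lemma 4.3.** *Let $\phi\colon\mathcal W\to\mathcal Q$ be a fibrewise surjective VB-morphism over $\mathrm{id}_G$. If $\phi$ has a VB-groupoid section $\sigma_0\colon\mathcal Q|_M\to\mathcal W|_M$ over the units, then it has a VB-groupoid section over $G$.*

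*Proof.* For $g\in G$ and $e$ in the side of $\mathcal Q$ at $s(g)$, choose $a_g(e)\in\mathcal Q_g$ with source $e$. Next choose $b_g(e)\in\mathcal W_g$ with
$$\phi\,b_g(e)=a_g(e),\qquad t\,b_g(e)=\sigma_0(t\,a_g(e)).$$
Both can be taken smooth, and linear in $e$. For $a$, split the source map. For $b$, take any linear lift $b'$ of $a$. Then $tb'-\sigma_0ta$ takes values in the side of the VB-groupoid $\ker\phi$, whose target map is fibrewise onto. So we can correct $b'$ by a linear map into $\ker\phi$.

For $\gamma\in\mathcal Q_k$ and $g\in s^{-1}(t(k))$, the product $a_g(t\gamma)\,\gamma\,a_{gk}(s\gamma)^{-1}$ lies over a unit. Define
$$S_g(\gamma)=b_g(t\gamma)^{-1}\cdot\sigma_0\big(a_g(t\gamma)\,\gamma\,a_{gk}(s\gamma)^{-1}\big)\cdot b_{gk}(s\gamma)\ \in\mathcal W_k .$$
The factors are composable by the choice of $b$. The map $S_g$ is linear, and $\phi S_g(\gamma)=\gamma$. If $\gamma$ and $\gamma'$ are composable, the middle factors cancel, and
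$$S_g(\gamma)\,S_{gk}(\gamma')=S_g(\gamma\gamma'). \tag{4.1}$$

Set $\sigma(\gamma)=\int S_g(\gamma)\,d\mu_{t(k)}(g)$. This is a smooth linear section of $\phi$. Right invariance gives $\int S_{gk}(\gamma')\,d\mu_{t(k)}(g)=\sigma(\gamma')$. Composable pairs in $\mathcal W$ over a fixed pair of arrows form a vector space on which multiplication is linear. Integrating (4.1) therefore gives $\sigma(\gamma)\sigma(\gamma')=\sigma(\gamma\gamma')$. ∎

*Proof of Theorem 4.2.* Differentiation gives (1)⇒(2). For (2)⇒(3), let $H$ and $E_M$ be the core and side of the MEC, and recall that the core anchor of $TA$ is $\rho$.

Assume (3). In $TG|_M=TM\oplus A$, the arrow $(w,a)$ has target $w$ and source $w+\rho a$, and multiplication adds the $A$-components. Thus $E_M\oplus H$ is a subgroupoid complementary to $K|_M=K_M\oplus\mathfrak k$. So $TG\to TG/K$ has a section over the units. By Lemma 4.3 it has a section over $G$, whose image is a MEC. ∎

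**Corollary 4.4.** *On a proper groupoid, $K$ admits a MEC if $\rho(\mathfrak k)=K_M$, or if $\rho^{-1}(K_M)=\mathfrak k$.*

*Proof.* In the first case, choose any complement $E_M$. Then $\rho^{-1}(E_M)$ is a subbundle which spans $A$ together with $\mathfrak k$, and we choose $H$ inside it. In the second case, choose any complement $H$. Then $\rho(H)$ is a subbundle meeting $K_M$ trivially, and we enlarge it to $E_M$. ∎

The first case covers bundles of ideals and uniform fibrations. The second covers families and, more generally, every surjective submersion onto a groupoid with discrete isotropy.

### 4.3. Arbitrary representations

We return to the question of [G1] for a general representation $V$. Write $\mathfrak g_x=\ker\rho_x$, and let $\mathfrak n_x$ be the kernel of the isotropy representation $\mathfrak g_x\to\operatorname{End}V_x$.

**Theorem 4.5.** *Let $\mathfrak k$ be a bundle of ideals and $V$ a representation of a proper Lie groupoid $G$. The following are equivalent.*

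1. *There are a MEC for $\mathfrak k$ and a connection $\nabla$ on $V$ such that $h^*d^\nabla$ commutes with $\delta$ on $V$-valued forms.*
2. *$\mathfrak g_x=\mathfrak k_x+\mathfrak n_x$ for every $x\in M$.*

*Proof.* Assume (1). Since $\mathfrak k_x\subset\mathfrak g_x$, we have $\mathfrak g_x=\mathfrak k_x\oplus(E\cap\mathfrak g_x)$. Take $a\in E\cap\mathfrak g_x$ and $\xi\in\Gamma(V)$, and evaluate $h^*d^\nabla\delta\xi=\delta\nabla\xi$ on $a$. The right side is zero because $s_*a=t_*a=0$. The left side is
$$\partial_\tau|_0\big(\xi_x-\exp(-\tau a)\cdot\xi_x\big)=a\cdot\xi_x .$$
Hence $a\in\mathfrak n_x$, which proves (2).

Assume (2). Let $F$ be the frame bundle of $V$, and consider the VB-groupoid
$$\mathcal W=T(G\ltimes F)/GL_n\rightrightarrows TF/GL_n .$$
Its arrows are pairs $(X,z)$, with $X\in TG$ and $z\in TF/GL_n$ over $s_*X$. The source of $(X,z)$ is $z$ and its target is $X\cdot z$. A VB-groupoid section of $\mathcal W\to TG/K$ therefore amounts to a MEC $E$ and a connection $\mathrm{hor}\colon TM\to TF/GL_n$ satisfying
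$$X\cdot\mathrm{hor}(s_*X)=\mathrm{hor}(t_*X)\qquad(X\in E). \tag{4.2}$$
Given such a section, let $\nabla$ be the associated connection on $V$. By (4.2), the lift $\ell(X,(g,\zeta))=(hX,\mathrm{hor}_\zeta(s_*X))$ to $G\ltimes V^*$ is a morphism. Its induced connections are the pullbacks of $\nabla$ along $s\circ\mathrm{pr}_p$, restricted to $E^{(p)}$. So Theorem 3.3 gives (1); compare [G1, Remark 3.19].

By Lemma 4.3 it suffices to find a section over the units. This is a pointwise affine condition on $M$, so by a partition of unity it suffices to work near a point $x$. There we need a complement $H$ of $\mathfrak k$ in $A$ and a connection satisfying (4.2) for $X\in TM\oplus H$.

We use the local normal form for proper groupoids [CS; PPT, Corollary 3.11]. It gives a neighbourhood $U\cong O\times S$ of $x=(0,0)$ such that
$$G|_U\cong(O\times O)\times(G_x\ltimes S).$$
Here $O$ is a ball, $G_x$ is the compact isotropy group, and $S$ is a ball in an orthogonal representation of $G_x$.

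Radial parallel transport for a $G_x$-equivariant connection trivializes $V|_S$ equivariantly. The action of the pair groupoid $O\times O$ extends this trivialization to $U$. Then $G|_U$ acts on $U\times V_x$ through the morphism
$$r\colon G|_U\to G_x\to GL(V_x).$$
For the trivial connection, (4.2) reads $dr(X)=0$.

By (2), we can choose a complement $\mathfrak h\subset\mathfrak n_x$ to $\mathfrak k_x$ in $\mathfrak g_x$. Put $H=TO\oplus\mathfrak h$ inside $A|_U=TO\oplus\mathfrak g_x$. This subbundle complements $\mathfrak k$ at $x$, hence near $x$, and $dr$ vanishes on $TU\oplus H$. ∎

Taking $\mathfrak k=\ker\rho$ and $\mathfrak k=0$ gives the two extreme cases.

**Corollary 4.6.** *Let $G$ be a proper Lie groupoid.*

1. *If $G$ is regular, then every representation admits a horizontal exterior covariant derivative, for some MEC for $\ker\rho$, which is a cochain map.*
2. *A representation admits a connection with $d^\nabla\delta=\delta d^\nabla$ if and only if all isotropy Lie algebras act trivially on it.*

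In (2), necessity and the proper étale case are due to Laurent-Gengoux, Tu and Xu [LTX, Proposition 3.10 and Theorem 3.16].

## References

- **[AC]** C. Arias Abad, M. Crainic, *The Weil algebra and the Van Est isomorphism*, Ann. Inst. Fourier 61 (2011), 927–970.
- **[BC]** H. Bursztyn, A. Cabrera, *Multiplicative forms at the infinitesimal level*, Math. Ann. 353 (2012), 663–705.
- **[BCH]** H. Bursztyn, A. Cabrera, M. del Hoyo, *Vector bundles over Lie groupoids and algebroids*, Adv. Math. 290 (2016), 163–207.
- **[BCO]** H. Bursztyn, A. Cabrera, C. Ortiz, *Linear and multiplicative 2-forms*, Lett. Math. Phys. 90 (2009), 59–83.
- **[BD]** H. Bursztyn, T. Drummond, *Lie groupoids and the Frölicher–Nijenhuis bracket*, arXiv:1706.00870.
- **[CD]** A. Cabrera, T. Drummond, *Van Est isomorphism for homogeneous cochains*, Pacific J. Math. 287 (2017), 297–336.
- **[Cr]** M. Crainic, *Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes*, Comment. Math. Helv. 78 (2003), 681–721.
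- **[CS]** M. Crainic, I. Struchiner, *On the linearization theorem for proper Lie groupoids*, arXiv:1103.5245.
- **[DE]** T. Drummond, L. Egea, *Differential forms with values in VB-groupoids and its Morita invariance*, J. Geom. Phys. 135 (2019), 42–69.
- **[FM]** R. L. Fernandes, I. Mărcuț, *Multiplicative Ehresmann connections*, Adv. Math. 427 (2023), 109124.
- **[G1]** Ž. Grad, *Covariant derivatives in the representation-valued Bott–Shulman–Stasheff and Weil complex*, arXiv:2503.08873.
- **[G2]** Ž. Grad, *Yang–Mills theory for multiplicative Ehresmann connections*, arXiv:2607.10904.
- **[GLS]** V. Guillemin, E. Lerman, S. Sternberg, *Symplectic fibrations and multiplicity diagrams*, Cambridge Univ. Press, 1996.
- **[GM]** A. Gracia-Saz, R. A. Mehta, *VB-groupoids and representation theory of Lie groupoids*, J. Symplectic Geom. 15 (2017), 741–783.
- **[KT]** A. Kraasch-Tarnowsky, *Perspectives on the Bott spectral sequence for Lie groupoids*, arXiv:2608.30743.
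- **[LBM]** D. Li-Bland, E. Meinrenken, *On the van Est homomorphism for Lie groupoids*, Enseign. Math. 61 (2015), 93–137.
- **[LM]** M. Lau, I. Mărcuț, *Multiplicative Ehresmann connections for Lie groupoid fibrations*, arXiv:2604.22394.
- **[LSX]** C. Laurent-Gengoux, M. Stiénon, P. Xu, *Non-abelian differentiable gerbes*, Adv. Math. 220 (2009), 1357–1427.
- **[LTX]** C. Laurent-Gengoux, J.-L. Tu, P. Xu, *Chern–Weil map for principal bundles over groupoids*, arXiv:math/0401420.
- **[Ma]** K. C. H. Mackenzie, *General theory of Lie groupoids and Lie algebroids*, Cambridge Univ. Press, 2005.
- **[PPT]** M. Pflaum, H. Posthuma, X. Tang, *Geometry of orbit spaces of proper Lie groupoids*, J. Reine Angew. Math. 694 (2014), 49–84.
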